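\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Center stable manifolds by characteristics]{Center stable manifolds for radial waves outside a ball by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
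We study radial solutions of the focusing wave equation with a superquintic odd power outside the unit ball of $\R^3$. Duyckaerts and Yang have shown that the data of the solutions scattering to the stationary solution with $k$ nodes form a smooth submanifold of codimension $k+1$ of the energy space. We give a short, self-contained proof by integration along characteristics. It uses no Strichartz estimate, no spectral projection and no soliton resolution. The method also shows that the manifold is diffeomorphic to $L^2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Let $\Omega$ be the exterior of the unit ball of $\R^3$ and let $m\geq 3$ be an integer. We are interested in the equation
\begin{equation}\label{NLW}
\begin{cases}
(\partial_t^2-\Delta)u=u^{2m+1},\qquad u_{\restriction\partial\Omega}=0,\\
\vec u(0)=(u,\partial_tu)(0)\in\HHH,
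\end{cases}
\end{equation}
where $\HHH$ consists of the real radial elements of $\dot H^1_0(\Omega)\times L^2(\Omega)$. This problem is locally well-posed in $\HHH$, and the flow preserves
$$E(\vec u)=\int_\Omega\Big(\frac12|\nabla u|^2+\frac12(\partial_tu)^2-\frac{u^{2m+2}}{2m+2}\Big).$$
By \cite{DY21}, for each $k\geq0$ there is a radial stationary solution $Q_k\in\dot H^1_0(\Omega)$, unique up to sign, with exactly $k$ zeros in $\{r>1\}$, and $rQ_k(r)$ has a finite nonzero limit at infinity.

Let $\MMM_k^\pm$ be the set of data whose solution exists for all $\pm t\geq0$ and scatters to $Q_k$, that is,
$$\lim_{t\to\pm\infty}\big\|\vec u(t)-(Q_k,0)-\vec u_L(t)\big\|_{\HHH}=0$$
for some finite energy solution $u_L$ of the free wave equation on $\Omega$ with Dirichlet condition. The purpose of this article is to give a simple proof of the following result of Duyckaerts and Yang \cite[Theorem 1.3]{DY24}.

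\begin{theorem}[Global center stable manifold]\label{T:main}
For every $k\geq0$, the sets $\MMM_k^+$ and $\MMM_k^-$ are smooth submanifolds of $\HHH$ of codimension $k+1$.
\end{theorem}

As in \cite{DY24}, submanifolds are $C^\infty$ and embedded (see Appendix \ref{A:sub}). The only facts about \eqref{NLW} that we take for granted are those recalled above.

The proof compares three functions of one variable attached to the perturbation $u-Q_k$: its initial data $A$, its normal derivative $g$ on $\partial\Omega$, and its radiation field $G$.
\begin{itemize}
\item Recovering the solution from $g$ is a Volterra problem in the radial variable, in which the unstable modes cause no difficulty. Thus $g$ serves as a chart.
\item For the linearized equation, $A$ and $G$ together control the whole solution, unstable modes included (Proposition \ref{P:obs}). Since the energy determines $\|G\|_{L^2}$, this shows that the charts cover $\MMM_k^+$ and induce the right topology.
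\item The same estimate identifies the codimension with the index of the linearized energy, which is computed by an elementary argument on ordinary differential equations.
\end{itemize}
The count of the negative eigenvalues of the linearized operator and the tangent space at $(Q_k,0)$, also due to \cite{DY24}, follow at once (Remarks \ref{R:spec} and \ref{R:tangent}). With one more energy estimate we obtain a complement that seems to be new.

\begin{proposition}[Global chart]\label{P:global}
The manifolds $\MMM_k^\pm$ are diffeomorphic to $L^2(\R)$. In particular, they are connected and contractible.
\end{proposition}

The results of \cite{DY24} on solutions that start close to $\MMM_k^\pm$ but not on it are not discussed here.

\subsection{Related works}

For center stable manifolds of ground states of dispersive equations we refer to \cite{NS11,KNS15}. Global manifolds for excited states were obtained by Jia, Liu, Schlag and Xu \cite{JLSX17,JLSX20} for the defocusing critical wave equation with a potential.

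To our knowledge, the only previous proof of Theorem \ref{T:main} is that of \cite{DY24}, which adapts their scheme. It counts the unstable modes by means of the uniqueness theorem of Ni and Nussbaum \cite{NN85}. It builds a local manifold by the Lyapunov--Perron method, with the Strichartz and local energy estimates of the companion article \cite{DY24b}. It then globalizes by a channel of energy argument, based on the asymptotics of the eigenfunctions and on the soliton resolution of \cite{DY21}. None of these tools is needed below. On the other hand, our argument depends on the reduction to one space dimension and has no obvious nonradial analogue.

Several ideas are borrowed. The principle that a solution cannot leave the stationary state and come back without radiating extra energy is that of \cite{JLSX17,JLSX20,DY24}. The use of the scaling derivative of $Q_k$ and of its nodal pieces to study the linearized operator is in \cite{DY24}; see also Bizo\'n and Maliborski \cite{BM20}, who moreover study \eqref{NLW} on outgoing null cones. Radiation fields go back to Friedlander \cite{Fr80}. Exchanging space and time is classical in the control of one-dimensional waves, see e.g.\ \cite{Zu93}. Proposition \ref{P:obs} is an elementary relative of the two-point local energy estimate of Metcalfe, Sterbenz and Tataru \cite{MST20}. Reading the number of unstable directions from a quadratic form is the idea of the inertia theorems for matrices \cite{OS62}.

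\subsection{Outline of the article}

In Section \ref{S:lin} we pass to the half-line and compute the index of the linearized energy. Section \ref{S:disp} contains the linear estimates. Theorem \ref{T:main} and Proposition \ref{P:global} are proved in Section \ref{S:man}.

\section{The linearized operator around a stationary solution}\label{S:lin}

In Subsection \ref{sub:red} we rewrite \eqref{NLW} near $Q_k$ as an equation on the half-line. Subsections \ref{sub:psi} and \ref{sub:index} contain the two properties of the linearized operator that we need. From now on $k$ is fixed, and implicit constants may depend on $m$ and $k$.

\subsection{Reduction to the half-line}\label{sub:red}

We use the variable $x=r-1\geq0$, and keep $r$ as a shorthand for $1+x$. Multiplication by $r$ identifies $\HHH$ with $\dot H\times L^2(0,\infty)$, where
$$\dot H=\{f:\ f(0)=0,\ f'\in L^2(0,\infty)\}.$$
We set $\|(f_0,f_1)\|_\HHH^2=\|f_0'\|_{L^2}^2+\|f_1\|_{L^2}^2$, and note that $|f(x)|\leq\sqrt x\,\|f'\|_{L^2}$ for $f\in\dot H$. The function $q=rQ_k$ satisfies
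\begin{equation}\label{q}
q''+r^{-2m}q^{2m+1}=0,\qquad q(0)=0,\qquad q(\infty)=\ell\neq0,
\end{equation}
so that $q'=O(r^{1-2m})$. With $\Box=\partial_t^2-\partial_x^2$, the equation for $h=r(u-Q_k)$ is
\begin{equation}\label{h}
\Box h=N(h):=r^{-2m}\big((q+h)^{2m+1}-q^{2m+1}\big),\qquad h(t,0)=0.
\end{equation}
Its conserved energy, equal to $\frac1{4\pi}(E(\vec u)-E(Q_k,0))$ and continuous on $\HHH$, is
$$\EEE(\vec h)=\frac12\|\vec h\|_\HHH^2-\int_0^\infty P(h)\,dx,\qquad P(h)=\int_0^hN(\sigma)\,d\sigma.$$
We say that $h$ \emph{scatters} if $\vec h(t)-\vec h_L(t)\to0$ in $\HHH$ as $t\to+\infty$ for some free wave $h_L$. We denote by $\MMM$ the set of data of the scattering solutions of \eqref{h}. It is a translate of $\MMM_k^+$.

The linearized potential is
$$V=N'(0)=(2m+1)r^{-2m}q^{2m},\qquad 0\leq V\lesssim r^{-6}.$$
We have $N(h)-N(\tilde h)=W\cdot(h-\tilde h)$, where $W$ is the mean value of $N'$ between $\tilde h$ and $h$ (and $W=N'(h)$ if $\tilde h=h$). Since $m\geq3$ and $q$ is bounded,
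\begin{equation}\label{W}
|h|,|\tilde h|\leq M\sqrt r\ \Longrightarrow\ |W|\leq C_M\,r^{-3},\quad |W-V|\leq C_M\,r^{-7/2}\big(|h|+|\tilde h|\big).
\end{equation}

\subsection{The bounded zero energy solution}\label{sub:psi}

Let $\theta=1-\frac1m$ and $\psi=rq'-\theta q$. This is $r$ times the scaling derivative $rQ_k'+\frac1mQ_k$.

\begin{lemma}\label{L:psi}
We have $\psi''+V\psi=0$, $\psi(0)\neq0$, $\psi(\infty)=-\theta\ell$ and $\psi'=O(r^{-5})$. Moreover $\psi$ has at most $k+1$ zeros.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{q}, since $\psi(0)=q'(0)$ and $\psi'=rq''+(1-\theta)q'$. Consider the Pohozaev function
$$\Phi=r(q')^2-qq'+\frac{r^{1-2m}q^{2m+2}}{m+1},\qquad \Phi'=\frac{2-m}{m+1}\,r^{-2m}q^{2m+2}\leq0.$$
It tends to $0$ at infinity, hence $\Phi\geq0$. At a zero of $\psi$ we have $q'=\theta q/r$, and therefore $q\neq0$. At such a point, with $\kappa=r^{2-2m}q^{2m}>0$,
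$$0\leq\frac{r\Phi}{q^2}=\frac{\kappa}{m+1}-\theta(1-\theta),\qquad\text{so that}\qquad \frac{r\psi'}{q}=\theta(1-\theta)-\kappa<0.$$
In each of the $k+1$ nodal intervals of $q$, the derivative $\psi'$ thus has the same strict sign at all the zeros of $\psi$. Each interval therefore contains at most one zero.
\end{proof}

\subsection{Index of the quadratic form}\label{sub:index}

Let $\Hf(f)=\int_0^\infty\big((f')^2-Vf^2\big)dx$. This is a continuous quadratic form on $\dot H$.

\begin{lemma}\label{L:index}
The form $\Hf$ is negative definite on a subspace $H_-\subset\dot H$ of dimension $k+1$. It is nonnegative on the functions of $\dot H$ that vanish at the zeros of $\psi$.
\end{lemma}

\begin{proof}
If $I$ is a nodal interval of $q$, then $\Hf(\indic_Iq)=-2m\int_Ir^{-2m}q^{2m+2}<0$ by \eqref{q}. We let $H_-$ be the span of these $k+1$ functions. If $f$ is smooth and compactly supported in $(0,\infty)\setminus\psi^{-1}(0)$, an integration by parts gives $\Hf(f)=\int\psi^2\big((f/\psi)'\big)^2\geq0$. The second assertion follows by density.
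\end{proof}

\begin{remark}\label{R:spec}
These lemmas give \cite[Theorem 1.2]{DY24}. The Dirichlet operator $-\partial_x^2-V$ has essential spectrum $[0,\infty)$ by Weyl's theorem. By the min-max principle it has exactly $k+1$ negative eigenvalues, which are simple because of the boundary condition. A nonzero solution of $\phi''+V\phi=0$ with $\phi(0)=0$ is independent of $\psi$ and thus grows linearly, so zero is neither an eigenvalue nor a resonance. This remark is not used in the proof of Theorem \ref{T:main}.
\end{remark}

\section{Dispersive estimates}\label{S:disp}

We first record the explicit formulas for the inhomogeneous wave equation. We then bound solutions with a potential up to a finite retarded time. The core of the section is Subsection \ref{sub:obs}, where the bound is made uniform in time.

\subsection{Integration along characteristics}

We identify $(h_0,h_1)\in\HHH$ with the function $A\in L^2(\R)$ given by
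$$A(\pm x)=h_0'(x)\pm h_1(x),\qquad x>0.$$
Then $\|A\|_{L^2}^2=2\|(h_0,h_1)\|_\HHH^2$, and the free wave with these data is $\frac12\int_{t-x}^{t+x}A$. This formula shows that every scattering solution satisfies, for some $M$,
\begin{equation}\label{decay}
|h(t,x)|\leq M\sqrt r\quad(t\geq0),\qquad \lim_{t\to\infty}\ \sup_{x\geq0}\ r^{-1}|h(t,x)|=0.
\end{equation}

We work on $\R_t\times[0,\infty)_x$. For $S\in(-\infty,+\infty]$ let
$$D_S=\{t<S+x\},\qquad [f]_S(x)=\|f(\cdot,x)\|_{L^2(-\infty,S+x)},\qquad \|f\|_{Y_S}=\int_0^\infty[f]_S(x)\,dx.$$
Let $Y$ be the Banach space of the functions $F$ that vanish for $t<0$ and satisfy $\|F\|_Y:=\|F\|_{Y_\infty}<\infty$.

Suppose that $A\in L^2(\R)$ and that $\indic_{t<\tau}F\in Y$ for every finite $\tau$. The \emph{wave} with data $A$ and source $F$ is the continuous function $h$ defined by
\begin{align}
g(t)&=A(t)+\int_0^\infty F(t-y,y)\,dy,\label{g}\\
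h(t,x)&=\frac12\int_{t-x}^{t+x}g(\sigma)\,d\sigma-\frac12\int_0^x\!\!\int_{t-x+y}^{t+x-y}F(\sigma,y)\,d\sigma\,dy.\label{side}
\end{align}
This is d'Alembert's formula in the variable $x$, so $\Box h=F$, $h(t,0)=0$ and $h_x(t,0)=g(t)$. The derivatives $a=h_x+h_t$ and $b=h_x-h_t$ are
\begin{align}
a(t,x)&=A(t+x)+\int_x^\infty F(t+x-y,y)\,dy,\label{a}\\
b(t,x)&=g(t-x)-\int_0^xF(t-x+y,y)\,dy.\label{b}
\end{align}
In particular, for $t\leq0$ the function $h$ is the free wave with data $A$. Since $h(t,x)=\int_0^xa(t-x+y,y)\,dy$, we also have \emph{causality}: the restriction of $h$ to $D_S$, or to $\{t<\tau\}$, depends only on $A$ and on the restriction of $F$ to the same set.

When $F\in L^1_{\rm loc}(\R,L^2)$, the wave $h$ is the usual solution with $\vec h\in C^0(\R,\HHH)$. We always extend solutions to $t<0$ as free waves, and we put $\chi=\indic_{t\geq0}$. A forward global solution of \eqref{h} is then the same thing as a wave with $\Box h=\chi N(h)$. Indeed, in both cases $|h|\leq C_\tau\sqrt r$, and thus $|N(h)|\leq C_\tau r^{-5/2}$, for $0\leq t\leq\tau$. The same holds for the linearized equation $\Box h=\chi Vh$.

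For a wave $h$ we set
$$\|h\|_{X_S}=\|A\|_{L^2(\R)}+\|F\|_{Y_S},$$
and we let $X$ be the Banach space of the waves with $\|h\|_X:=\|h\|_{X_\infty}<\infty$. By \eqref{g}, both $h\mapsto(A,F)$ and $h\mapsto(g,F)$ are isomorphisms from $X$ onto $L^2(\R)\times Y$.

If $\|h\|_{X_S}<\infty$, the \emph{radiation field} of $h$ is defined for almost every $s<S$ by
$$G(s)=\lim_{x\to\infty}b(s+x,x)=g(s)-\int_0^\infty F(s+y,y)\,dy.$$
In $D_S$ we then have
\begin{equation}\label{bG}
b(t,x)=G(t-x)+\int_x^\infty F(t-x+y,y)\,dy.
\end{equation}

\begin{lemma}\label{L:free}
Let $h$ be a wave with $\|h\|_{X_S}<\infty$. Then, uniformly in $S$ and $x$,
\begin{equation}\label{free}
\|G\|_{L^2(-\infty,S)}+[h_t]_S(x)+[h_x]_S(x)+\frac{[h]_S(x)}r+\sup_{t<S+x}\frac{|h(t,x)|}{\sqrt r}\lesssim\|h\|_{X_S}.
\end{equation}
Furthermore,
\begin{equation}\label{rad}
\lim_{t\to\infty}\int_{x>\max(0,t-S)}\Big(|a(t,x)|^2+|b(t,x)-G(t-x)|^2\Big)dx=0.
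\end{equation}
\end{lemma}

\begin{proof}
By causality we may replace $F$ by $\indic_{D_S}F$ and assume $S=\infty$. Minkowski's inequality bounds $g$, $G$, $a(\cdot,x)$ and $b(\cdot,x)$ in $L^2(\R)$. The bound on $[h]_S$ follows from $h=\int_0^xh_x$, and the pointwise bound from \eqref{side} and the Cauchy--Schwarz inequality.

By \eqref{a}, \eqref{bG} and Minkowski's inequality, the $L^2(0,\infty)$ norms of $a(t,\cdot)$ and $b(t,\cdot)-G(t-\cdot)$ are at most
$$\|A\|_{L^2(t,\infty)}+\int_0^\infty\|F(\cdot,y)\|_{L^2(t-y,\infty)}\,dy.$$
This tends to $0$ by dominated convergence.
\end{proof}

By \eqref{rad} with $S=\infty$, a solution that belongs to $X$ scatters, to the free wave with data $G$.

\subsection{Bounds up to a finite retarded time}

\begin{lemma}\label{L:finite}
Let $S<\infty$, and let $h$ be a wave such that $|\Box h|\leq Mr^{-3}|h|$ in $D_S$. Then $\|h\|_{X_S}\leq C(M,S)\|A\|_{L^2}$, where $C(M,S)$ is nondecreasing in $S$.
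\end{lemma}

\begin{proof}
By causality, replacing the source $F$ by $\indic_{t<\tau}F$ preserves the assumption. Since we can let $\tau\to\infty$ at the end, we may assume that $\mu(s)=\|h\|_{X_s}$ is finite.

Let $s\leq S$. If $s<0$, then $F$ vanishes in $D_s\cap\{x<|s|\}$, and \eqref{free} gives
$$\mu(s)\leq\|A\|_{L^2}+CM\mu(s)\int_{|s|}^\infty r^{-2}dx.$$
Hence $\mu(s)\leq2\|A\|_{L^2}$ if $s\leq-2CM$. For any $s\leq S$ and $\sigma>0$, the pointwise bound in \eqref{free} gives
$$\mu(s)\leq\mu(s-\sigma)+CM\sqrt\sigma\,\mu(s)\int_0^\infty r^{-5/2}dx.$$
Hence $\mu(s)\leq2\mu(s-\sigma)$ for some $\sigma=\sigma(M)>0$. We conclude in finitely many steps.
\end{proof}

\subsection{Control by the radiation field}\label{sub:obs}

No orthogonality condition is imposed in the next statement.

\begin{proposition}\label{P:obs}
Let $h$ be a wave with $\|h\|_{X_S}<\infty$. Then, uniformly in $S$,
$$\|h\|_{X_S}\lesssim\|A\|_{L^2(\R)}+\|G\|_{L^2(-\infty,S)}+\|\Box h-Vh\|_{Y_S}.$$
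\end{proposition}

\begin{proof}
Let $f=\Box h-Vh$, and let $\eta$ be the right-hand side. We write $[\,\cdot\,]$ for $[\,\cdot\,]_S$. It suffices to prove $\|Vh\|_{Y_S}\lesssim\eta$.

\step{Step 1. The time derivative.} Subtracting \eqref{bG} from \eqref{a}, we obtain in $D_S$
$$2h_t(t,x)=A(t+x)-G(t-x)+\int_x^\infty\Big(F\big(t-(y-x),y\big)-F\big(t+(y-x),y\big)\Big)dy.$$
Here $F=Vh+f$, and $V$ does not depend on $t$. With $d=y-x$ we have
$$\big\|h(\cdot-d,y)-h(\cdot+d,y)\big\|_{L^2(-\infty,S+x)}\leq2d\,[h_t](y).$$
Therefore
$$[h_t](x)\leq\eta+\int_x^\infty yV(y)\,[h_t](y)\,dy.$$
The function $[h_t]$ is bounded by \eqref{free}, and $yV(y)$ is integrable. Gronwall's lemma, applied from infinity, yields $\sup_x[h_t](x)\lesssim\eta$.

\step{Step 2. The normal derivative.} Along almost every outgoing ray $t=s+x$, $s<S$, with a prime denoting the derivative in $x$ along the ray,
\begin{equation}\label{ray}
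h'=b+2h_t,\qquad b'=-Vh-f,\qquad (h,b)_{\restriction x=0}=(0,g(s)).
\end{equation}
Since $\psi''=-V\psi$, this implies $(\psi b-\psi'h)'=-\psi f-2\psi'h_t$. As $x\to\infty$ we have $b\to G(s)$, and $\psi'h\to0$ by Lemma \ref{L:psi} and \eqref{free}. Thus
$$\psi(0)g(s)=\psi(\infty)G(s)+\int_0^\infty\big(\psi f+2\psi'h_t\big)(s+x,x)\,dx.$$
Recall that $\psi(0)\neq0$, $\psi\in L^\infty$ and $\psi'\in L^1$. By Step 1, $\|g\|_{L^2(-\infty,S)}\lesssim\eta$.

\step{Step 3. End of the proof.} Let $\beta(x)=\int_0^xV(y)[h](y)\,dy$. Integrating \eqref{ray} from $x=0$ and using Steps 1 and 2, we get $[b](x)\lesssim\eta+\beta(x)$, and then $[h](x)\lesssim x(\eta+\beta(x))$. Hence $\beta'\lesssim xV(\eta+\beta)$. By Gronwall's lemma, $\|Vh\|_{Y_S}=\beta(\infty)\lesssim\eta$.
\end{proof}

\begin{corollary}\label{C:obs}
There is $\eps_0>0$ with the following property. Let $S\leq\infty$ and $T<\infty$, and let $h$ be a wave such that
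$$|\Box h|\leq Mr^{-3}|h|\ \text{ in }D_S,\qquad |\Box h-Vh|\leq\eps_0r^{-5/2}|h|\ \text{ in }D_S\setminus D_T.$$
Then $\|h\|_{X_S}\leq C(M,T)\big(\|A\|_{L^2(\R)}+\|G\|_{L^2(-\infty,S)}\big)$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:finite}, $\|h\|_{X_s}<\infty$ for every finite $s\leq S$, so $G$ is defined on $(-\infty,S)$. By monotone convergence we may assume $S<\infty$. By \eqref{free},
$$\|\Box h-Vh\|_{Y_S}\lesssim(M+1)\|h\|_{X_{\min(S,T)}}+\eps_0\|h\|_{X_S}.$$
The first term is at most $C(M,T)\|A\|_{L^2}$ by Lemma \ref{L:finite}. If $\eps_0$ is small, the second is absorbed by the left-hand side in Proposition \ref{P:obs}.
\end{proof}

\section{Construction of the center stable manifold}\label{S:man}

Let
$$\Sigma=\{h\in X:\ \Box h=\chi N(h)\},$$
and let $\pi:X\to\HHH$ be the bounded linear map $h\mapsto\vec h(0)$. We show in turn that $\Sigma$ is a manifold, that $\pi$ maps it homeomorphically onto $\MMM$, and that $\pi$ is an immersion of codimension $k+1$ on it.

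\subsection{The normal derivative as a chart}

For $h\in\Sigma$, let
$$T_h=\{v\in X:\ \Box v=\chi N'(h)v\}.$$

\begin{proposition}\label{P:chart}
The set $\Sigma$ is a smooth submanifold of $X$, with tangent space $T_h$ at $h$, and $h\mapsto g$ is a local diffeomorphism from $\Sigma$ to $L^2(\R)$. For $h\in\Sigma$, the operator $\Box-\chi N'(h)$ maps $X$ onto $Y$.
\end{proposition}

\begin{proof}
By \eqref{free}, for $1\leq j\leq2m+1$,
$$\|\chi r^{-2m}h_1\cdots h_j\|_Y\lesssim\prod_{i=1}^j\|h_i\|_X\int_0^\infty r^{1-m}dx.$$
Thus $h\mapsto\chi N(h)$ is a continuous polynomial from $X$ to $Y$, and the map
$$\Psi:X\to L^2(\R)\times Y,\qquad \Psi(h)=\big(g,\ \Box h-\chi N(h)\big),$$
is smooth. Since $\Sigma=\Psi^{-1}(L^2\times\{0\})$, all the assertions follow from the inverse function theorem once we know that $\Psi'(h)$ is invertible.

In the coordinates $(g,F)$ on $X$, the operator $\Psi'(h)$ is triangular, with diagonal entries $\mathrm{Id}$ and $\mathrm{Id}-K$. Here $KF=\chi N'(h)v$, where $v$ is the wave with coordinates $(0,F)$. By \eqref{W} and \eqref{side},
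$$\|KF(\cdot,x)\|_{L^2(\R)}\leq C_h\,r^{-2}\int_0^x\|F(\cdot,y)\|_{L^2(\R)}\,dy.$$
As $\int_0^\infty r^{-2}dx=1$, iteration gives $\|K^n\|\leq C_h^n/n!$. Hence $\mathrm{Id}-K$ is invertible on $Y$.
\end{proof}

\subsection{Convergence in the dispersive norm}

\begin{proposition}\label{P:homeo}
The map $\pi$ is a homeomorphism from $\Sigma$ onto $\MMM$.
\end{proposition}

\begin{proof}
The elements of $\Sigma$ are scattering solutions of \eqref{h}. Thus $\pi$ maps $\Sigma$ continuously into $\MMM$, and it is injective by uniqueness for the Cauchy problem.

\step{Step 1. Surjectivity.} Let $h$ be a solution of \eqref{h} that scatters to the free wave with data $A_L\in L^2(\R)$. By \eqref{decay}, and \eqref{W} with $\tilde h=0$, the assumptions of Corollary \ref{C:obs} hold with $S=\infty$ and some large $T$. In particular, $\|h\|_{X_S}$ is finite for every finite $S$.

Scattering implies that $b(t,\cdot)-A_L(t-\cdot)\to0$ in $L^2(0,\infty)$. Comparing with \eqref{rad}, we find $G=A_L$ on every interval $(-\infty,S)$. Thus $G\in L^2(\R)$, and $h\in X$ by Corollary \ref{C:obs}.

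Moreover $|P(h)|\leq Cr^{-3}h^2$, so $\int P(h(t))\,dx\to0$ by \eqref{decay} and dominated convergence. The conservation of the energy gives
\begin{equation}\label{energy}
\EEE(\vec h(0))=\tfrac14\|G\|_{L^2(\R)}^2.
\end{equation}

\step{Step 2. Continuity of the inverse.} Let $h_n,h\in\Sigma$ with $A_n\to A$ in $L^2(\R)$, and let $v_n=h_n-h$. We must show that $\|v_n\|_X\to0$.

Fix $\delta\in(0,1)$, to be chosen below. The function $S\mapsto\|v_n\|_{X_S}$ is continuous and nondecreasing, and it tends to $\|A_n-A\|_{L^2}$ as $S\to-\infty$. For large $n$ there is therefore a largest $S_n\leq\infty$ with $\|v_n\|_{X_{S_n}}\leq\delta$, and equality holds if $S_n$ is finite.

In $D_{S_n}$ we have $|v_n|\lesssim\delta\sqrt r$ by \eqref{free}. By \eqref{W}, $\Box v_n=\chi W_nv_n$, where in $D_{S_n}\cap\{t\geq0\}$
$$|W_n|\leq Cr^{-3},\qquad |W_n-V|\leq Cr^{-5/2}\big(r^{-1}|h|+\delta\big),$$
with $C$ independent of $n$ and $\delta$. In view of \eqref{decay}, we can choose $\delta$ small and $T\geq0$ large, independently of $n$, so that Corollary \ref{C:obs} applies to $v_n$ in $D_{S_n}$:
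\begin{equation}\label{vn}
\|v_n\|_{X_{S_n}}\leq C\big(\|A_n-A\|_{L^2(\R)}+\|G_n-G\|_{L^2(\R)}\big).
\end{equation}

For any finite $S$, Lemma \ref{L:finite} gives $\|v_n\|_{X_{\min(S,S_n)}}\to0$. Hence $S_n>S$ for large $n$, and $G_n\to G$ in $L^2(-\infty,S)$ by \eqref{free}. On the other hand, $\|G_n\|_{L^2(\R)}\to\|G\|_{L^2(\R)}$ by \eqref{energy}. These two facts imply that $G_n\to G$ in $L^2(\R)$. The right-hand side of \eqref{vn} thus tends to $0$. This forces $S_n=\infty$ for large $n$, and $\|v_n\|_X\to0$.
\end{proof}

\subsection{The codimension}

\begin{proposition}\label{P:codim}
For every $h\in\Sigma$, the map $\pi$ is injective on $T_h$, and $\pi(T_h)$ is a closed subspace of $\HHH$ of codimension $k+1$.
\end{proposition}

\begin{proof}
Consider the bounded operator
$$\LLL_h:X\to\HHH\times Y,\qquad \LLL_hv=\big(\vec v(0),\ \Box v-\chi N'(h)v\big).$$
It is injective by \eqref{W} and Lemma \ref{L:finite}. We have $\pi(T_h)=\{z:(z,0)\in\LLL_hX\}$. Since the second component of $\LLL_h$ is onto (Proposition \ref{P:chart}), $\pi(T_h)$ and $\LLL_hX$ have the same codimension. It is therefore enough to prove that $\LLL_h$ is a Fredholm operator of index $-(k+1)$.

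\step{Step 1. The case $h=0$.} A bounded operator with finite dimensional cokernel has closed range, so we only need to show that $\pi(T_0)$ has codimension $k+1$. For $z\in\HHH$, let $v_z$ be the solution of $\Box v=\chi Vv$ with data $z$. By Lemma \ref{L:finite}, its radiation field $G_z$ is defined on $\R$. For $t\geq0$, the quantity
$$B(z)=\|\partial_tv_z(t)\|_{L^2}^2+\Hf(v_z(t))$$
does not depend on $t$, and evaluating at $t=0$ gives $B(z)\leq\|z\|_\HHH^2$.

If $z\in\pi(T_0)$, then $v_z$ scatters. By \eqref{decay}, $\int Vv_z(t)^2dx\to0$, and thus $B(z)\geq0$. By Lemma \ref{L:index}, $\pi(T_0)$ meets $H_-\times\{0\}$ only at $0$. Its codimension is therefore at least $k+1$.

Conversely, let $Z\subset\HHH$ be a subspace of dimension $k+2$. By Lemma \ref{L:psi}, for each integer $n\geq0$ there is a unit vector $z_n\in Z$ such that $v_{z_n}(n,\cdot)$ vanishes at all the zeros of $\psi$. By Lemma \ref{L:index},
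$$\|\partial_tv_{z_n}(n)\|_{L^2}^2\leq B(z_n)\leq1.$$
Along a subsequence, $z_n$ converges to a unit vector $z_*\in Z$. Fix $S<\infty$. By \eqref{rad}, the linear maps
$$Z\ni z\longmapsto2\,\partial_tv_z(n,n-\cdot)+G_z\in L^2(-\infty,S)\qquad(n>S)$$
tend to $0$ pointwise, hence in norm because $\dim Z<\infty$. It follows that $\|G_{z_*}\|_{L^2(-\infty,S)}\leq2$ for every $S$. Corollary \ref{C:obs} with $T=0$ now shows that $v_{z_*}\in X$, that is, $z_*\in\pi(T_0)$. Since $Z$ was arbitrary, the codimension of $\pi(T_0)$ is at most $k+1$.

\step{Step 2. The general case.} The Fredholm property and the index are preserved by compact perturbations. It thus suffices to check that $v\mapsto\chi(N'(h)-V)v$ is compact from $X$ to $Y$. By \eqref{free}, a bounded sequence $(v_n)$ of $X$ is bounded in $H^1_{\rm loc}$, so a subsequence converges almost everywhere. By \eqref{W} and \eqref{free},
$$\big|\chi(N'(h)-V)v_n\big|\leq C\chi r^{-3}|h|\in Y.$$
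By dominated convergence, $\chi(N'(h)-V)v_n$ converges in $Y$ along this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:chart}, \ref{P:homeo} and \ref{P:codim}, the map $\pi:\Sigma\to\HHH$ satisfies the assumptions of Lemma \ref{L:embed} with $p=k+1$. Hence $\MMM=\pi(\Sigma)$ is a smooth submanifold of codimension $k+1$, and so is its translate $\MMM_k^+$. Finally, $\MMM_k^-$ is the image of $\MMM_k^+$ under the isometry $(u_0,u_1)\mapsto(u_0,-u_1)$.
\end{proof}

\begin{remark}\label{R:tangent}
The tangent space of $\MMM_k^+$ at $(Q_k,0)$ is $\pi(T_0)$. Let $\phi_0,\dots,\phi_k$ be the (exponentially decaying) eigenfunctions of $-\partial_x^2-V$, with eigenvalues $-e_j^2$, $e_j>0$. Then $\int(\partial_tv_z+e_jv_z)\phi_j\,dx$ is a constant multiple of $e^{e_jt}$, so it vanishes if $v_z\in X$. Comparing codimensions, we get
$$\pi(T_0)=\Big\{(z_0,z_1):\ \int(z_1+e_jz_0)\phi_j\,dx=0\ \text{ for }0\leq j\leq k\Big\},$$
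which is the center stable space of \cite[Proposition 1.4]{DY24}.
\end{remark}

\subsection{The global chart}

This subsection is not needed for Theorem \ref{T:main}. It rests on the fact that \eqref{h} is defocusing when $x$ is taken as the evolution variable.

\begin{proof}[Proof of Proposition \ref{P:global}]
Since $\pi:\Sigma\to\MMM$ is a diffeomorphism, it suffices to show that the local diffeomorphism $h\mapsto g$ from $\Sigma$ to $L^2(\R)$ is bijective. Given $g\in L^2(\R)$, we consider
$$h_{xx}-h_{tt}+\chi N(h)=0,\qquad (h,h_x)_{\restriction x=0}=(0,g),$$
as an evolution problem in $H^1(\R_t)\times L^2(\R_t)$. Because $H^1\subset L^\infty$, it has a unique maximal solution, which continues as long as its norm stays bounded. Uniqueness gives the injectivity.

For the surjectivity, note that $P(h)\gtrsim r^{-2m}h^{2m+2}\geq0$, and that the derivative of $P$ in $x$ at fixed $h$ satisfies
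$$\partial_xP=-\frac{2m}rP+q'\big(N(h)-Vh\big)\leq C|q'|\big(r^{-2}h^2+P\big).$$
Let $e(x)=\int_\R\big(\frac12h_x^2+\frac12h_t^2+\chi P(h)\big)dt$. Then $\|h(\cdot,x)\|_{L^2}^2\leq2x^2\sup_{[0,x]}e$, and so
$$e'(x)=\int_\R\chi\,(\partial_xP)(h)\,dt\leq C|q'(x)|\sup_{[0,x]}e.$$
Since $q'\in L^1$, Gronwall's lemma gives $e\lesssim\|g\|_{L^2}^2$. The solution is therefore global in $x$, with $\|h(\cdot,x)\|_{L^2}\leq Cr$ and $h^2\leq2\|h\|_{L^2_t}\|h_t\|_{L^2_t}\leq Cr$. By \eqref{W}, $F=\chi N(h)$ belongs to $Y$. By \eqref{side}, $h$ is the element of $X$ with coordinates $(g,F)$, so $h\in\Sigma$.
\end{proof}

\appendix

\section{Submanifolds of finite codimension}\label{A:sub}

For completeness we recall the definition and the standard criterion used above.

\begin{definition}
A set $\MMM\subset\HHH$ is a \emph{smooth submanifold of codimension $p$} if each of its points has an open neighborhood $U$ in $\HHH$ with a $C^\infty$ diffeomorphism from $U$ onto a product $O_1\times O_2$ that maps $\MMM\cap U$ onto $O_1\times\{0\}$. Here $O_1$ is open in a Banach space, and $O_2$ is an open neighborhood of $0$ in a space of dimension $p$.
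\end{definition}

\begin{lemma}\label{L:embed}
Let $\Sigma$ be a smooth Banach manifold, and let $\pi:\Sigma\to\HHH$ be a smooth map which is a homeomorphism onto its image. Assume that at every point the differential of $\pi$ is injective, with closed range of codimension $p$. Then $\pi(\Sigma)$ is a smooth submanifold of codimension $p$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the expression of $\pi$ in a chart centered at a given point, and let $Z$ be a complement of the range of $\Gamma'(0)$. By the inverse function theorem, $\widetilde\Gamma(y,z)=\Gamma(y)+z$ is a diffeomorphism from a neighborhood $O_1'\times O_2'$ of $(0,0)$ onto an open subset of $\HHH$. Since $\pi$ is a homeomorphism onto its image, $\Gamma(O_1')=\pi(\Sigma)\cap U'$ for some open set $U'$.

Choose a smaller product neighborhood $O_1\times O_2$ whose image $U$ lies in $U'$. A point of $\pi(\Sigma)\cap U$ is of the form $\widetilde\Gamma(y,0)$ with $y\in O_1'$. By the injectivity of $\widetilde\Gamma$, we conclude that $\pi(\Sigma)\cap U=\widetilde\Gamma(O_1\times\{0\})$.
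\end{proof}

\end{document}
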